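# Simple curves on hyperbolic tori from one matrix computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the McShane–Rivin theorem on simple closed geodesics of a once-punctured hyperbolic torus. It covers the length norm, the asymptotic count, and the description of the unit ball in its sharp, corrected form. One 2×2 matrix computation shows that the piecewise linear interpolants of the length function are positive sums of absolute values of linear forms. Everything else is read from these sums and their limit. A final section, not needed for the rest, lowers the error term in the count from $O(L\log L)$ to $O(L\log\log L)$ for every torus.

## 1. Introduction

Let $T$ be a once-punctured torus with a complete hyperbolic metric of finite area. Identify $H_1(T,\mathbb Z)$ with $\mathbb Z^2$, and let $P$ be the set of primitive vectors. Oriented simple closed geodesics correspond bijectively to $P$. Let $\ell(w)$ be the length of the geodesic of class $w\in P$, and put $\ell(kw)=|k|\,\ell(w)$ for $k\in\mathbb Z$.

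We write $|x|$ for the Euclidean norm and $x\wedge y$ for the determinant. Constants in $O$, $\ll$ and $\asymp$ may depend on $T$ and the chosen basis.

Suppose a convex curve has a unique support line at a point $z$. Near $z$ it is the graph of a function $f\ge0$ over that line, with $f(0)=0$. Its *order of flatness* at $z$ is the supremum of the $r$ such that $f(s)=O(|s|^r)$ as $s\to0$.

**Theorem 1.**

**(A)** The function $\ell$ extends to a norm $\|\cdot\|$ on $\mathbb R^2$. Let $B$ be its unit ball.

**(B)** The number of oriented simple closed geodesics of length at most $L$ is
$$N(L)=\frac{\operatorname{Area}(B)}{\zeta(2)}\,L^2+O(L\log L).$$
The unoriented count is half of this.

**(C)** The ball $B$ is strictly convex. For every $w\in P$ it has a corner at $w/\ell(w)$, with exterior angle $\asymp |w|e^{-\ell(w)}$. In particular, the angle at slope $p/q$ decays exponentially in $\max(|p|,|q|)$.

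**(D)** At a point $z\in\partial B$ of irrational slope the support line is unique. The order of flatness there is $1+\sigma(z)$, where
$$\sigma(z)=\liminf_{w\in P,\ \delta(w)\to0}\ \frac{\ell(w)}{\log(1/\delta(w))}\in[0,\infty]$$
and $\delta(w)$ is the angle between the lines $\mathbb Rw$ and $\mathbb Rz$. In particular, $\partial B$ is flat to infinite order at every irrational slope that is not a Liouville number.

### Previous work

Parts (A) and (B) are due to McShane and Rivin [MR1, MR2], following Zagier's count for the modular torus [Z]. They show that each homology class has a shortest multicurve, and that this multicurve is embedded. This gives a seminorm, and a separate group-theoretic argument shows that it is a norm.

Theorem 2.1 of [MR1] asserts, with a sketch of proof, exponentially small corners at rational slopes and infinite flatness at *all* irrational slopes. Sorrentino and Veselov [SV] obtained the corners, and differentiability elsewhere, from Bangert's theorem on stable norms. Gaster [G] computed the corners for the modular torus. Hines [H] and O'Sullivan [O] obtained convexity and differentiability from trace identities; O'Sullivan treats a more general family of Markov equations.

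The sharp statements in (C) and (D) are due to Doan, Li and Nguyen [DLN]. They showed in this way that infinite flatness fails at some irrational slopes, so (D) is the correct form of the original claim. Their proof takes (A) as input. It then uses the Fricke relation, Bowditch's sink theorem, a decomposition of the Farey tree by height, and an estimate of the turning of the normal in each gap.

The error term in (B) is recorded in [DLN] as the best known. Risager [R] has since improved it for the modular torus.

### What is new

The main contribution is a single short proof of all of Theorem 1. We interpolate $\ell$ linearly between finitely many rational rays, and observe that the interpolant is a positive sum of terms $|w\wedge x|$. This gives (A), including nondegeneracy. Part (B) follows by the usual Möbius inversion. Passing to the limit in the same sum gives
$$\boxed{\ \|x\|=\sum_{w\in P/\pm}\kappa(w)\,|w\wedge x|,\qquad \kappa(w)=2\log\coth\frac{\ell(w)}2.\ }\tag{1}$$
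A corner of $B$ is then one term of this series, and flatness is a statement about its tail.

The proof uses no minimizing multicurves, surgery, word-length comparison, Aubry–Mather theory or induction on the Farey tree. It uses no result from the papers above.

Some ingredients are known. Lemma 3 is the classical formula for lengths under Dehn twists; compare [Bo, G]. Writing a planar norm as a positive combination of absolute values of linear forms is classical convex geometry. Formula (1) is a close relative of Hines's product identity [H], and it can be recovered from the corner and tail computations of [DLN]. Here it is proved directly and replaces those computations.

Formula (1) also gives the following strengthening of (B), which to my knowledge is new for general $T$.

**Theorem 2.** For every $T$, the error term in (B) is $O(L\log\log L)$.

## 2. The matrix computation

Besides the correspondence between $P$ and simple geodesics, we need one textbook fact about the topology of $T$ (see [FM] for background).

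> If $u,w$ is a basis of $\mathbb Z^2$, then $\pi_1T$ has free generators $U,W$ whose commutator is a loop around the puncture, such that $W$ and $UW^k$ represent the simple curves of classes $w$ and $u+kw$, for all $k\in\mathbb Z$.

For the standard basis, take the sides of the square and apply Dehn twists. Every other basis is the image of the standard one under a linear homeomorphism of the punctured torus.

Recall also that a closed geodesic of length $l$ is represented in $SL_2(\mathbb R)$ by a matrix of trace $\pm2\cosh(l/2)$, and a loop around the cusp by a matrix of trace $\pm2$.

**Lemma 3.** For each $w\in P$ there is a linear form $\phi_w$ on $\mathbb R^2$ with $\phi_w(w)=\ell(w)$ and
$$\cosh\frac{\ell(u)}2=\coth\frac{\ell(w)}2\,\cosh\frac{\phi_w(u)}2\qquad\text{for all }u\in\mathbb Z^2\text{ with }|w\wedge u|=1.\tag{2}$$

*Proof.* Fix one such vector $u_0$, take generators $U,W$ for the basis $u_0,w$, and put $\lambda=\ell(w)/2$. After conjugation, represent them in $SL_2(\mathbb R)$ by
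$$W=\begin{pmatrix}e^{\lambda}&0\\0&e^{-\lambda}\end{pmatrix},\qquad U=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$
Multiplying out gives
$$\pm2=\operatorname{tr}(UWU^{-1}W^{-1})=2-4bc\sinh^2\lambda .$$
We have $bc\neq0$, since otherwise the free group $\pi_1T$ would be triangular, hence solvable. So $bc=1/\sinh^2\lambda$, and $ad=1+bc=\coth^2\lambda$.

Replacing $U$ by $-U$ if necessary, write $a=e^{\tau}\coth\lambda$ and $d=e^{-\tau}\coth\lambda$. Then
$$\cosh\frac{\ell(u_0+kw)}2=\tfrac12|\operatorname{tr}UW^k|=\coth\lambda\,\cosh(\tau+k\lambda).$$
Define $\phi_w$ by $\phi_w(u_0)=2\tau$ and $\phi_w(w)=2\lambda$. Every $u$ in (2) has the form $\pm(u_0+kw)$, and both sides of (2) are even in $u$. ∎

We choose these forms so that $\phi_{-w}=-\phi_w$. Since $\coth>1$, equation (2) gives
$$E_w(u):=\ell(u)-\phi_w(u)>0\qquad\text{whenever }|w\wedge u|=1.$$
This inequality is all that (A) and (B) require.

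## 3. The norm and the count

### Proof of (A)

Let $P_n=P\cap[-n,n]^2$. The rays through $P_n$ cut the plane into acute sectors. Consecutive vectors $u,w$ of $P_n$ satisfy $|w\wedge u|=1$, because the triangle $0,u,w$ contains no lattice point other than its vertices.

Let $\ell_n$ be the function that is linear on each closed sector and equals $\ell$ on $P_n$. It is even, and it equals $\ell$ at every lattice point of $[-n,n]^2$. For $w\in P_n$, with neighbours $u,v$ in $P_n$, put
$$\kappa_n(w)=\tfrac12\bigl(E_w(u)+E_w(v)\bigr)>0 .$$
We claim that
$$\ell_n(x)=\sum_{w\in P_n/\pm}\kappa_n(w)\,|w\wedge x|.\tag{3}$$

Label the neighbours of $w$ so that $w\wedge u=1$ and $w\wedge v=-1$. On the two sectors adjacent to $w$,
$$\ell_n(x)=\phi_w(x)+\tfrac12\bigl(E_w(u)-E_w(v)\bigr)\,(w\wedge x)+\kappa_n(w)\,|w\wedge x|,$$
as one checks at $x=u,w,v$. All the other terms of the sum in (3) are linear on the union of these two sectors. So the difference between the two sides of (3) is linear on every union of two adjacent sectors, and hence is a single linear form on the plane. It is also even, so it vanishes. This proves (3).

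By (3), each $\ell_n$ is a norm. Since $\ell_{n+1}$ is a norm that agrees with $\ell_n$ on $P_n$, we have $\ell_{n+1}\le\ell_n$ on each sector. Therefore $\|x\|=\lim\ell_n(x)$ exists and is a seminorm extending $\ell$.

If this seminorm were degenerate, it would be the absolute value of a linear form. One of $\ell(1,1)$ and $\ell(1,-1)$ would then equal $\ell(1,0)+\ell(0,1)$. But (3) with $n=1$ shows that both are strictly smaller, since the term $w=(1,\pm1)$ vanishes at $(1,\pm1)$ and not at $(1,0)$. ∎

In particular, $\ell(w)\asymp|w|$.

### Proof of (B)

Put $A=\operatorname{Area}(B)$ and
$$\Delta(t)=\#\{x\in\mathbb Z^2\setminus\{0\}:\|x\|\le t\}-At^2 .$$
Let $\rho$ be the maximum of $\|\cdot\|$ on $[-\frac12,\frac12]^2$. For $t\ge\rho$, the unit squares centred at the lattice points of $tB$ cover $(t-\rho)B$ and lie in $(t+\rho)B$. Hence $\Delta(t)=O(t)$ for $t\ge1$. Also $\Delta(t)=O(t^2)$ for $t\le1$, since the count is zero for small $t$.

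Every nonzero lattice vector is uniquely a positive integer multiple of a primitive one. Möbius inversion therefore gives
$$N(L)=\sum_{k\ge1}\mu(k)\Bigl(\frac{AL^2}{k^2}+\Delta(L/k)\Bigr)=\frac{AL^2}{\zeta(2)}+O\Bigl(L+\sum_{k\le L}|\Delta(L/k)|\Bigr).\tag{4}$$
The last sum is $O(L\log L)$. ∎

## 4. The shape of the ball

Since $\ell(w)\asymp|w|$, we have $\kappa(w)\asymp e^{-\ell(w)}$ and $\sum_w\kappa(w)|w|<\infty$.

### Proof of formula (1)

We let $n\to\infty$ in (3). By dominated convergence, it suffices to show that $\kappa_n(w)\to\kappa(w)$ for each $w$, and that $\kappa_n(w)\ll\kappa(w)$ uniformly in $n$ for all but finitely many $w$.

The function $G(s)=2\log\cosh(s/2)$ is convex, with $G(0)=0$ and $G'(s)\to1$ as $s\to+\infty$. Let $u$ be a neighbour of $w$ in $P_n$. Taking logarithms in (2) gives
$$\frac{\kappa(w)}{E_w(u)}=\frac{G(\ell(u))-G(\phi_w(u))}{\ell(u)-\phi_w(u)},\tag{5}$$
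which is the slope of a chord of $G$.

*The limit.* Fix $w$ and let $n\to\infty$. The direction of $u$ tends to that of $w$, and $|u|\to\infty$. So $\phi_w(u)\to+\infty$, and the slope (5) tends to $1$. Thus $\kappa_n(w)\to\kappa(w)$.

*The bound.* The convex function $\ell_n-\phi_w$ vanishes at $w$ and is nonnegative on the two adjacent sectors. It is therefore nonnegative everywhere. Hence $|\phi_w|\le\ell_n\le\ell_1$, and the forms $\phi_w$ are uniformly Lipschitz.

Now $\phi_w(w/|w|)=\ell(w)/|w|\gg1$, and the acute angle between $u$ and $w$ has sine $1/(|u||w|)\le1/|w|$. So $\phi_w(u)\ge0$ once $|w|$ exceeds a constant independent of $n$. By convexity of $G$, the slope (5) is then at least $G(\ell(u))/\ell(u)$. This is $\gg1$ because $\ell(u)\gg1$. Thus $\kappa_n(w)\ll\kappa(w)$. ∎

### Proof of (C)

Two linearly independent vectors lie strictly on opposite sides of some line $\mathbb Rw$ with $w\in P$. The corresponding term of (1) makes their triangle inequality strict. So $B$ is strictly convex.

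Define $w^\perp$ by $w^\perp\cdot x=w\wedge x$. For $z\in\partial B$ put
$$\xi(z)=\sum_{w\in P/\pm}\kappa(w)\operatorname{sgn}(w\wedge z)\,w^\perp,\qquad\text{where }\operatorname{sgn}0=0 .$$
Since $\sum\kappa(w)|w|<\infty$, we may take one-sided derivatives of (1) term by term. The derivative of the norm at $z$ in the direction $x$ is

- $\xi(z)\cdot x$, if $z$ has irrational slope;
- $\xi(z)\cdot x+\kappa(w)\,|w^\perp\cdot x|$, if $z=w/\ell(w)$.

The support lines of $B$ at $z$ are the lines $\eta\cdot x=1$, where $\eta$ is a subgradient of the norm at $z$. At an irrational slope there is exactly one, given by $\eta=\xi(z)$.

At $z=w/\ell(w)$, the vectors $\eta$ fill the segment
$$\{\xi(z)+s\,w^\perp:\ |s|\le\kappa(w)\},$$
and the exterior angle is the angle that this segment subtends at the origin. The segment lies in a fixed disc, and on the line $\eta\cdot w=\ell(w)$, whose distance from the origin is $\asymp1$. So the angle is comparable to the length of the segment, which is $2\kappa(w)|w|\asymp|w|e^{-\ell(w)}$. ∎

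### Proof of (D)

Uniqueness of the support line was just shown. Let $x\in\partial B$ make a small angle $t>0$ with $z$, as seen from the origin. Its coordinate along the support line, measured from $z$, has absolute value $\asymp t$. Its height over that line is a constant multiple of $h(x)=\|x\|-\xi(z)\cdot x$.

When we subtract the series for $\xi(z)\cdot x$ from (1), only the lines $\mathbb Rw$ passing strictly between $z$ and $x$ contribute. Summing over these lines,
$$h(x)=2\sum\kappa(w)\,|w\wedge x|\ \asymp\ \sum|w|\,e^{-\ell(w)}\,\bigl(t-\delta(w)\bigr).\tag{6}$$
In particular $h(x)=O(t)$, so the order of flatness is at least $1$.

Suppose $0<r<r'<\sigma(z)$. For small $t$, every $w$ in (6) satisfies $e^{-\ell(w)}\le\delta(w)^{r'}\le t^{r'}$. Hence
$$h(x)\ll t^{1+r}\sum_{w\in P}|w|\,e^{-(1-r/r')\ell(w)} .$$
The series converges, so the order is at least $1+r$.

Suppose $r>\sigma(z)$. There are vectors $w$ with $\delta(w)$ arbitrarily small and $e^{-\ell(w)}\ge\delta(w)^r$. Take $x$ on the same side of $z$ as the line $\mathbb Rw$, with $t=2\delta(w)$. The single term $w$ in (6) gives $h(x)\gg t^{1+r}$, so the order is at most $1+r$.

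The order is therefore $1+\sigma(z)$. If the slope is not Liouville, then $\log(1/\delta(w))=O(\log|w|)$ as $\delta(w)\to0$, and so $\sigma(z)=\infty$. ∎

This completes the proof of Theorem 1.

**Example.** Let $a_1=2$ and $a_{k+1}=2^{a_k^2}$, and let $z$ have slope $\sum 1/a_k$. The partial sums give vectors $w$ with $|w|\asymp a_k$ and $\delta(w)\ll2^{-a_k^2}$. So $\sigma(z)=0$, and $\partial B$ is not even flat to order $2$ at $z$. The correction made in [DLN] is therefore necessary on every torus.

## 5. Supplement: proof of Theorem 2

We show that
$$\Delta(t)=O\bigl(t/\log(2t)\bigr)\qquad(t\ge1).\tag{7}$$
Given (7), the terms of (4) with $2^j\le L/k<2^{j+1}$ contribute $O(L/(j+1))$. Summing over $0\le j\le\log_2L$ gives Theorem 2.

To prove (7) we use the classical method of Voronoi and Vinogradov, which approximates tangent slopes by fractions.

**Coordinates.** The support lines at a corner fill an interval of directions, whose interior contains a rational direction. Change the basis of $\mathbb Z^2$ to make this direction vertical. Then
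$$B=\{(x,y):|x|\le a,\ -g(-x)\le y\le g(x)\},$$
where $g$ is concave and Lipschitz, and $g(a)+g(-a)=0$. Statements about $g'$ refer to the points where it exists. For $0<\varepsilon\le\frac12$ we have two facts.

*(i) The values of $g'$ can be covered by $O(\log^2(1/\varepsilon))$ intervals of length $\varepsilon$.*

Choose $H\asymp\log(1/\varepsilon)$ with $\sum_{|w|>H}\kappa(w)|w|\le\varepsilon$. The $O(H^2)$ corners with $|w|\le H$ cut $\partial B$ into open arcs. On each arc the normal vector $\xi$, which has length $\asymp1$, varies by at most $2\varepsilon$. As $g'$ is bounded, it varies by $O(\varepsilon)$ there.

*(ii) An interval on which $g'$ varies by at most $\varepsilon$ has length $O(1/\log(1/\varepsilon))$.*

The arc over an interval of length $s$ subtends an angle $\gg s$ at the origin. Its interior therefore contains a corner with $|w|\ll1/s$. By (C), $g'$ jumps there by at least $e^{-C/s}$ for some constant $C$. Thus $\varepsilon\ge e^{-C/s}$.

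**Reduction to a sawtooth sum.** Put $F(x)=t\,g(x/t)$ and $\psi(y)=y-\lfloor y\rfloor-\frac12$. The number of lattice points of $tB$ on the line $x=m$, for an integer $|m|\le at$, is
$$F(m)+F(-m)-\psi(F(m))-\psi(F(-m)).$$
The function $F(x)+F(-x)$, extended by zero, is Lipschitz and has integral $At^2$. Its derivative has total variation $O(1)$. The trapezoid rule therefore gives
$$\Delta(t)=-2\sum_{|m|\le at}\psi(F(m))+O(1).$$

**Blocks.** Let $t$ be large and put $K=\lfloor t^{1/5}\rfloor$. Cut $[-at,at]$ into half-open blocks of length $K^2$ and one shorter remainder. Discard the remainder and every block on which $F'$ varies by more than $K^{-2}$. Since $F'$ is monotone and bounded, this discards $O(K^2)$ blocks, hence $O(K^4)$ terms.

For each remaining block, Dirichlet's theorem gives a reduced fraction $p/q$ with $1\le q\le K$ and
$$|F'-p/q|\le\frac2{qK}\quad\text{throughout the block}.\tag{8}$$
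On $q$ consecutive integers $m+j$ of the block, $0\le j<q$, the value $F(m+j)$ is within $2/q$ of $y_j=F(m)+jp/q$. Since $\psi(y)-y$ is nonincreasing,
$$\psi(y_j+2/q)-4/q\ \le\ \psi(F(m+j))\ \le\ \psi(y_j-2/q)+4/q .$$
The identity $\sum_{j=0}^{q-1}\psi(y+jp/q)=\psi(qy)$ now shows that these $q$ terms sum to $O(1)$. So the block contributes $O(K^2/q+q)=O(K^2/q)$.

**Summation.** By (8), the monotonicity of $F'$ and (ii), the blocks assigned to one fraction $p/q$ have total length $O(t/\log t)$. Together they contribute $O(t/(q\log t))$.

The fractions that occur with $2^j\le q<2^{j+1}$ are at least $4^{-j-1}$ apart. By (8), each lies within $2\cdot4^{-j}$ of a value of $g'$. By (i), there are $O((j+1)^2)$ of them. Hence
$$|\Delta(t)|\ll K^4+\frac t{\log t}\sum_{j\ge0}\frac{(j+1)^2}{2^j}\ll\frac t{\log t}.$$
This proves (7) and Theorem 2. ∎

**Remark.** Theorem 4.2 of [MR1] makes the separate assertion that the error in (B) is at least linear for a dense set of tori. The argument given there rests on the bound $\Delta(t)=O(t)$ being sharp for those tori, which (7) rules out. We neither use nor claim that assertion.
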